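\documentclass[reprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\MeV}{\;\text{MeV}}
\newcommand{\vp}{\varphi}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A holographic study on exact bounds for the QCD equation of state and phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein-Maxwell-dilaton-scalar system at finite chemical potential for general couplings and any number of neutral scalars. An exact sum rule implies that the equilibrium pressure is jointly convex in $T$ and $\mu^2$. The entropy and the baryon susceptibility at zero density therefore give a sharp, parameter-free lower bound on the pressure, which remains valid beyond the critical end point. The same sum rule proves the conjectured bound $c_s^2\le 1/3$ for stable neutral black branes at all temperatures and extends it to finite density. It also constrains the phase diagram, ties the chiral singularity to the thermal one, and gives a local criterion for a first-order transition in the pure gauge sector.
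\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

At zero baryon chemical potential $\mu$, hadronic matter turns into quark-gluon plasma through a crossover \cite{Aoki}. Whether this crossover sharpens into a first-order transition at a critical end point (CEP) is an open question of Quantum Chromodynamics (QCD). The sign problem keeps lattice simulations away from the relevant densities. One therefore needs to know what the data at $\mu=0$ imply about the rest of the phase diagram.

Holography offers one way to make this extrapolation. An Einstein-dilaton system can mimic the equation of state at $\mu=0$ \cite{GN}, and its Einstein-Maxwell-dilaton (EMD) extension can produce a CEP \cite{DGR1,DGR2,Hippert}. Liu, Peng, Wu and Fang coupled this background to the scalar dual to the chiral condensate \cite{Liu}. They solved the resulting Einstein-Maxwell-dilaton-scalar (EMDS) system numerically for one fitted set of couplings. They found agreement with two-flavor lattice data, a CEP at $(\mu^E,T^E)=(1268\MeV,91.2\MeV)$ shared by the chiral and thermal transitions, and a first-order transition in the pure gauge sector. Later studies have added the strange condensate \cite{EMDf} and have used Bayesian or neural-network calibrations \cite{Zhu,NN}. These results concern particular fitted models, and they do not show which features hold for all couplings.

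Two further lines of work bear on this question. Shah \emph{et al.} extrapolate lattice data along contours of constant entropy density, truncated at order $\mu^2$ \cite{Shah1}. They found numerically that this truncation describes an EMD model well \cite{Shah2}. Separately, the speed of sound at $\mu=0$ was shown to obey $c_s^2\le1/3$ at high temperature in Einstein-dilaton models \cite{CCN,HS}, and Ref.~\cite{CCN} conjectured a general bound. Violations have been reported at finite density \cite{Hoyos} and with mixed boundary conditions \cite{Anabalon}. Recent work has turned the conjecture into a geometric condition for a distant horizon \cite{BF}, and has bounded $s/T^3$ by its AdS-Schwarzschild value for source-free hair \cite{KT,HSt}. We know of no proof valid at all temperatures.

In this work we treat all EMDS systems at once, without expanding in $\mu$ or in the scalar fields. Let $s_0(T)$, $\varepsilon_0(T)$ and $\chi_k(T)=\partial_\mu^kp$ be the entropy density, the energy density and the susceptibilities at $\mu=0$, and let $n$ be the baryon density. For stable equilibrium states we show that $p$ is convex in $(T,\mu^2)$ and that
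\begin{align}
 p(T,\mu)&\ge Ts_0(T_0)-\varepsilon_0(T_0)+\tfrac12\chi_2(T_0)\mu^2 , \label{main-p}\\
 \chi_4&\ge \frac{3(\partial_T\chi_2)^2}{\partial_Ts_0} , \label{main-chi}\\
 c_s^2&\le\frac{Ts/3+\mu n}{Ts+\mu n} , \label{main-cs}
\end{align}
where $T_0$ is arbitrary. No model parameter appears in these bounds. We also show that stability is automatic for solutions connected to the hot plasma without a fold or a bifurcation. The method builds on the known relation between the pulsation operator of a black hole and the second variation of its mass \cite{BHS,HW}. The new step is an exact expression for the thermodynamic Hessian in terms of this operator and of horizon data.

Sec.~\ref{sec-model} sets up the system and derives the sum rule and the stability result. Sec.~\ref{sec-phase} applies them to the equation of state, the chiral transition, the phase diagram and the pure gauge sector. Sec.~\ref{sec-concl} discusses the scope of the results.

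\section{The EMDS system and its static response}\label{sec-model}

\subsection{The system with general couplings}

In the Einstein frame we take
\begin{align}\label{action}
 S=\frac{1}{2\kappa_5^2}\int d^5x\sqrt{-g}\Big[&R-\frac12G_{ij}(\vp)\,\partial\vp^i\!\cdot\partial\vp^j \notag\\
 &-V(\vp)-\frac14Z(\vp)F^2\Big].
\end{align}
The functions $G_{ij}$, $V$ and $Z$ are smooth and do not depend on $T$ or $\mu$. The metric $G_{ij}$ is positive definite, and $Z>0$ along the solutions considered. The point $\vp=0$ is an AdS vacuum of unit radius, with scalar masses $-4<m_i^2<0$. We set $2\kappa_5^2=1$. Restoring it multiplies all densities by a common factor and leaves Eqs.~(\ref{main-p})--(\ref{main-cs}) unchanged.

The model of Ref.~\cite{Liu} is the case $\vp=(\phi,\chi)$, $m_i^2=-3$. In the notation of that paper,
\begin{align}\label{liu-model}
 G&=\mathrm{diag}\big(\tfrac83,\beta e^{\phi}\big),\quad V=V_E(\phi)+\beta e^\phi V_E(\chi,\phi),\notag\\
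 Z&=4\omega(\phi)+2\beta\hat\lambda_3(\phi)e^\phi\chi^2 .
\end{align}

\subsection{Field equations and boundary conditions}

We use the logarithm $a$ of the spatial scale factor as the radial coordinate:
\begin{align}\label{metric}
 ds^2=-w^2ye^{-2a}dt^2+\frac{e^{4a}}{y}da^2+e^{2a}d\vec x^{\,2}.
\end{align}
In the conformal coordinate of Ref.~\cite{Liu}, $a=A_E-\ln z$, $1/w=-e^{-a}\partial_za$ and $y=e^{4a}f/w^2$. The Einstein equations give $\partial_z(1/w)\ge0$, with $1/w=1$ at the boundary, so $a$ is monotonic outside the horizon.

A prime denotes $d/da$. Dot products, norms and gradients $\nabla$ refer to $G_{ij}$, and $D$ is the covariant derivative along the curve $\vp(a)$. Integrals without limits run over $a$ from the horizon $a_h$ to infinity. Define
\begin{align}\label{U-def}
 N=wy,\qquad U(a,\vp,n)=-\frac{e^{4a}V}{3}-\frac{n^2e^{-2a}}{6Z}.
\end{align}
The static Maxwell, Einstein and scalar equations are then
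\begin{align}
 &A_t'=nwe^{-2a}/Z, \label{eom-A}\\
 &w'=\tfrac16|\vp'|^2w, \label{eom-w}\\
 &y'+\tfrac16|\vp'|^2y=U, \label{eom-y}\\
 &yD\vp'+U\vp'+3\nabla U=0. \label{eom-phi}
\end{align}
They imply $N'=wU$ and $D(N\vp')=-3w\nabla U$. Equation~(\ref{eom-A}) shows that $Z$ cannot vanish on a regular charged solution, even though $\hat\lambda_3<0$ in Ref.~\cite{Liu}.

We impose $y(a_h)=A_t(a_h)=0$, $w(\infty)=1$ and $A_t(\infty)=\mu$. Then
\begin{align}\label{thermo}
 s=4\pi e^{3a_h},\quad Ts=w_hU_h,\quad \frac1X\equiv\int\frac{we^{-2a}}{Z}=\frac{\mu}{n}.
\end{align}
We take $T>0$ throughout. At $n=0$ one has $X=\chi_2$. Regularity of Eq.~(\ref{eom-phi}) requires $\vp_h'=-3\nabla\ln U|_h$. Two horizon quantities will appear below:
\begin{align}\label{horizon}
 \Gamma=|\nabla\ln U|_h=\tfrac13|\vp_h'|,\qquad E_h=A_t'(a_h).
\end{align}
Note that $nE_h\ge0$, and that $\Gamma=|\nabla V/V|_h$ when $n=0$. The pressure obeys $dp=s\,dT+n\,d\mu$, and $\varepsilon=Ts+\mu n-p$.

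At the boundary we hold the sources of the scalars fixed and assume the standard ultraviolet expansion, locally uniformly in the parameters of a family. Thus $\vp$ and its derivatives decay exponentially, and $e^{-4a}N\to1$. A \emph{static perturbation} is a solution of the linearized equations that is regular at the displaced horizon and preserves these conditions. Its scalar part $\psi=\delta\vp$, taken at fixed $a$, obeys
\begin{align}\label{falloff}
 \psi,\;D\psi=O(e^{-\Delta a})\quad\text{for some }\Delta>2 .
\end{align}
In Ref.~\cite{Liu} the sources are $p_1$ and $m_q$, and $\Delta=3$.

\subsection{Sum rule}

Consider a static perturbation, and write
\begin{align}
 \ell=\delta\ln w,\qquad q(a)=T\delta s+A_t(a)\,\delta n .
\end{align}
Equation~(\ref{eom-w}) gives $\ell'=\frac13\vp'\cdot D\psi$, with $\ell(\infty)=0$. Since $w\,\partial_nU=-A_t'/3$, Eq.~(\ref{eom-y}) gives
\begin{align}
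 (w\,\delta y)'&=-\tfrac13N\vp'\cdot D\psi+w\nabla U\cdot\psi-\tfrac13A_t'\delta n\notag\\
 &=-\tfrac13\big(N\vp'\cdot\psi+A_t\delta n\big)'.
\end{align}
At the horizon $\delta y=-U_h\delta a_h$ and $\delta a_h=\delta s/3s$. Hence
\begin{align}\label{deltay}
 w\,\delta y=-\tfrac13\big(N\vp'\cdot\psi+q\big).
\end{align}

The covariant variation of Eq.~(\ref{eom-phi}), multiplied by $w$, is
\begin{align}
 0={}&D(ND\psi)+N\mathcal R(\psi,\vp')\vp'+w\,\delta y\,D\vp'\notag\\
 &+w(\nabla U\cdot\psi)\vp'+3w\nabla_\psi\nabla U\notag\\
 &-\tfrac13q'\vp'+q'\nabla\ln Z ,
\end{align}
where $\mathcal R$ is the curvature of $G_{ij}$. We insert Eq.~(\ref{deltay}) and use $ND\vp'=-w(U\vp'+3\nabla U)$ in the term containing $\psi$. The result is
\begin{align}
 \cL\psi&\equiv-D(ND\psi)+\cM\psi=J, \label{linear}\\
 J&=q'\nabla\ln Z-\tfrac13D(q\vp'), \label{J-def}
\end{align}
with the symmetric matrix
\begin{align}\label{M-def}
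 \cM\psi={}&-N\mathcal R(\psi,\vp')\vp'-3w\nabla_\psi\nabla U-w(\nabla U\cdot\psi)\vp'\notag\\
 &-w(\vp'\cdot\psi)\big(\nabla U+\tfrac13U\vp'\big).
\end{align}

Next we vary Eq.~(\ref{thermo}). Using $w\,\partial_aU=4wU+nA_t'$ and $\nabla U|_h=-\frac13U_h\vp_h'$, we have
\begin{align}
 \delta(Ts)={}&Ts\big(\ell-\tfrac13\vp'\cdot\psi\big)_h-\tfrac13E_h\delta n\notag\\
 &+\big[\big(4-\tfrac16|\vp_h'|^2\big)Ts+nE_h\big]\delta a_h .
\end{align}
Together with the variation of $\mu=\int A_t'$, this gives
\begin{align}
 \delta T&=H_{ss}\delta s+H_{sn}\delta n+T\big(\ell-\tfrac13\vp'\cdot\psi\big)_h, \label{dT}\\
 \delta\mu&=H_{sn}\delta s+H_{nn}\delta n+\int A_t'\big(\ell-\psi\cdot\nabla\ln Z\big), \label{dmu}
\end{align}
where
\begin{align}\label{H-def}
 H_{ss}&=\frac Ts\Big(\frac13-\frac{\Gamma^2}{2}\Big)+\frac{nE_h}{3s^2},\notag\\
 H_{sn}&=-\frac{E_h}{3s},\qquad H_{nn}=\frac1X .
\end{align}

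Write $v=(\delta s,\delta n)$. Let $\tilde v=(\tilde\delta s,\tilde\delta n)$ be any pair of numbers, and let $\tilde q$ and $\tilde J$ be built from it. Integrating by parts twice, we find
\begin{align}
 \tilde q_h\ell_h+\int\tilde q'\ell&=-\frac13\int\tilde q\,\vp'\cdot D\psi\notag\\
 &=\frac13(\tilde q\,\vp'\cdot\psi)_h+\frac13\int\psi\cdot D(\tilde q\vp').
\end{align}
The horizon terms containing $\psi$ therefore cancel when Eqs.~(\ref{dT}) and (\ref{dmu}) are combined:
\begin{align}\label{identity}
 \tilde\delta s\,\delta T+\tilde\delta n\,\delta\mu=\tilde v^{\,T}Hv-\int\tilde J\cdot\psi .
\end{align}

Introduce the symmetric form
\begin{align}\label{K-def}
 \cK(\zeta,\psi)=\int\big(ND\zeta\cdot D\psi+\zeta\cdot\cM\psi\big),
\end{align}
and write $\cK[\zeta]=\cK(\zeta,\zeta)$. For static perturbations it equals $\int\zeta\cdot\cL\psi$, because the boundary terms vanish by $N(a_h)=0$ and Eq.~(\ref{falloff}). Suppose that $(s,n)$ are local coordinates on a family of solutions, and let $\psi_v$ be the perturbation along $v$. The Hessian $B=\partial(T,\mu)/\partial(s,n)$ of $\varepsilon(s,n)$ then satisfies the sum rule
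\begin{align}\label{sumrule}
 B=H-K,\qquad \tilde v^{\,T}Kv=\cK(\psi_{\tilde v},\psi_v).
\end{align}
The right-hand side is symmetric, which confirms that $s\,dT+n\,d\mu$ is integrable.

\subsection{Stability of the plasma branch}\label{sec-stab}

The sign of $\cK$ has a dynamical meaning. Let the fields in Eq.~(\ref{metric}) depend on time as well. The charge $n$ is conserved, and the $ta$ Einstein equation reads $\partial_ty=-\frac13y\,\vp'\cdot\partial_t\vp$. This gives Eq.~(\ref{deltay}) with $q=0$. Equations~(\ref{eom-w}) and (\ref{eom-y}) change only at second order in $\partial_t\vp$. The linearized scalar equation is therefore
\begin{align}\label{pulsation}
 e^{6a}N^{-1}\partial_t^2\psi+\cL\psi=0 .
\end{align}
Thus $\cK$ is the potential energy of homogeneous pulsations, as in Ref.~\cite{BHS}. It is nonnegative exactly when none of them grows exponentially.

We use the following terms.
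\begin{itemize}
\item A \emph{regular branch} is a connected smooth family on which $(T,\mu)$ are local coordinates and which does not bifurcate. The last condition means that no member has a nonzero static perturbation with $\delta T=\delta\mu=0$.
\item A member of a regular branch is \emph{stable} if $\cK\ge0$ and $\partial(s,n)/\partial(T,\mu)$ is positive definite.
\item A \emph{plasma branch} is a regular branch containing the neutral solutions that approach AdS-Schwarzschild as $T\to\infty$.
\item A \emph{zero mode} is a nonzero regular solution of $\cL\psi=0$ obeying Eq.~(\ref{falloff}). It defines a static perturbation with $\delta s=\delta n=0$.
\end{itemize}
By Eq.~(\ref{sumrule}), every stable solution satisfies the matrix inequality
\begin{align}\label{BH}
 0<B\le H .
\end{align}

For one scalar with a nonzero source, the absence of bifurcations is automatic. Regular solutions of the linearized equations are fixed by the three numbers $\delta a_h$, $\delta n$ and $\psi(a_h)$. One of them is the scale transformation, which changes the source. Static perturbations therefore span at most two dimensions, and all of them are tangent to the family.

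We now show that \emph{every member of a plasma branch is stable, with $\cK$ strictly positive}. The proof is a continuity argument of the turning-point type. Let $\cH$ be the space of fields with finite norm $\|\zeta\|^2=\int(N|D\zeta|^2+e^{4a}|\zeta|^2)$, and let $\lambda$ be the infimum of $\cK[\zeta]/\int|\zeta|^2$ on $\cH$.

First we check that $\lambda$ is attained and continuous. Expanding $\int N|D\zeta+2\zeta|^2\ge0$ gives
\begin{align}\label{hardy}
 \int N|D\zeta|^2\ge\int(2N'-4N)|\zeta|^2 .
\end{align}
At large $a$, the eigenvalues of $e^{-4a}(2N'-4N+\cM)$ tend to $4+m_i^2>0$. Applying Eq.~(\ref{hardy}) to all but a small fraction of the gradient term, we obtain
\begin{align}\label{garding}
 \cK[\zeta]\ge c\|\zeta\|^2-C\int|\zeta|^2,\qquad c>0,
\end{align}
with locally uniform constants. Near the horizon, the substitution $a-a_h=r^2$ turns $\|\zeta\|$ into the $H^1$ norm of radial functions on a disc, up to equivalence. Rellich's theorem and the weight $e^{4a}$ then make the embedding of $\cH$ in $L^2(da)$ compact. Hence $\lambda$ is attained.

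To compare different backgrounds, we use the variable $a-a_h$ and a parallel orthonormal frame. The coefficients $N/(e^{4a}-e^{4a_h})$ and $e^{-4a}\cM$ vary continuously in the supremum norm. With Eq.~(\ref{garding}), this makes $\lambda$ continuous. If $\lambda=0$, the minimizer solves $\cL\zeta=0$. Its finite norm excludes both a logarithm at the horizon and a source term at the boundary, so it is a zero mode.

Now consider the part of the branch where $\lambda>0$ and $\partial(s,n)/\partial(T,\mu)>0$. This set is open. To see that it is not empty, take AdS-Schwarzschild with $a_h=0$. There $N=e^{4a}-1$ and $\cM=m^2e^{4a}$, so Eq.~(\ref{hardy}) gives $\lambda\ge4$. Also $J=0$, so $B=\mathrm{diag}(T/3s,1/X)>0$. Both properties persist at large finite $T$.

The set is also closed in the branch. Near one of its limit points $H$ is bounded, so Eq.~(\ref{BH}) bounds $B^{-1}$ below by a positive constant. Hence $\partial(s,n)/\partial(T,\mu)>0$ at the limit point, and $\psi_{\tilde v}$ exists there for every $\tilde v$. If $\lambda$ vanished there, a zero mode $\psi_0$ would satisfy
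\begin{align}
 \int\tilde J\cdot\psi_0=\int\psi_{\tilde v}\cdot\cL\psi_0=0
\end{align}
for every $\tilde v$. By Eq.~(\ref{identity}) it would have $\delta T=\delta\mu=0$, which a regular branch excludes. Since the branch is connected, the claim follows.

Some condition on bifurcations is needed when there are several scalars. The exotic hairy branes of Ref.~\cite{Buchel} split off from the plasma solutions, and they are dynamically unstable despite their positive specific heat.

\section{Bounds on the QCD phase transition at finite chemical potential}\label{sec-phase}

\subsection{Equation of state}

The equilibrium pressure is the largest pressure among the solutions with given $(T,\mu)$. We work in a region $T>T_1\ge0$, $0\le\mu<\mu_1\le\infty$. We assume that $p$ is continuous there and that, apart from finitely many critical points, it is attained by a stable solution. First-order lines are allowed. In the usual phase diagram the two phases are joined by a path around the CEP. If there is no bifurcation, they lie on one plasma branch, and stability follows from Sec.~\ref{sec-stab}.

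Our main result is that \emph{the equilibrium pressure is jointly convex in $T$ and $\nu=\mu^2/2$}. Thermodynamics alone gives only the weaker convexity in $T$ and $\mu$.

To prove this, note that $dp=s\,dT+X\,d\nu$. At a stable solution with $\mu>0$, the Hessian of the branch pressure in $(T,\nu)$ is the quadratic form
\begin{align}\label{hess-nu}
 \delta T\delta s+\delta\nu\,\delta X=v^TBv-X\delta\mu^2 .
\end{align}
Since $\delta\mu=(Bv)_n$, the Cauchy-Schwarz inequality gives $\delta\mu^2\le B_{nn}\,v^TBv$. Equation~(\ref{BH}) gives $B_{nn}\le1/X$. The form (\ref{hess-nu}) is therefore nonnegative.

Now take a straight segment in the $(T,\nu)$ plane, parametrized by $\tau\in[0,1]$, that avoids the critical points and the axis $\nu=0$. Suppose that $p$ exceeds its chord $L(\tau)$ somewhere. For small $\eta>0$, the function $p-L-\eta\tau(1-\tau)$ then has an interior maximum at some $\tau_0$. Let $p_b$ be the pressure of a stable branch that dominates at $\tau_0$. Nearby $p_b\le p$, with equality at $\tau_0$, so the maximum persists when $p$ is replaced by $p_b$. This forces $d^2p_b/d\tau^2\le-2\eta$, which contradicts the previous paragraph. Continuity extends convexity to all segments.

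A convex function lies above its tangent planes. The tangent plane of the dominant branch at a noncritical point $(T_0,0)$ gives Eq.~(\ref{main-p}), that is,
\begin{align}\label{pmin}
 p\ge p_{\min}\equiv\sup_{T_0>T_1}\Big[Ts_0(T_0)-\varepsilon_0(T_0)+\tfrac12\chi_2(T_0)\mu^2\Big].
\end{align}
The bound is sharp. The AdS-Reissner-Nordstr\"om brane has $\varepsilon=\varepsilon_0+n^2/2\chi_2$ at fixed $s$, and it saturates Eq.~(\ref{pmin}) at every $T$ and $\mu$.

Where the supremum is attained at a unique interior point, $p_{\min}$ describes the equation of state
\begin{align}\label{contour}
 T=T_0-\frac{\mu^2}{2}\frac{\partial_T\chi_2}{\partial_Ts_0}\bigg|_{T_0},\quad s=s_0(T_0),\quad n=\chi_2(T_0)\mu .
\end{align}
These are the second-order constant-entropy contours introduced in Ref.~\cite{Shah1}, and the supremum performs the Maxwell construction. That approximation is thus an exact lower bound on the pressure of every stable EMDS model with the same zero-density data. This holds at any $\mu$ in the region, whatever the radius of convergence of the Taylor series.

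The sum rule also gives the remainder. Its $nn$ component reads $(\partial\mu/\partial n)_s=\mu/n-K_{nn}$. Along a contour of constant $s$ on a plasma branch, this integrates to
\begin{align}\label{remainder}
 \frac{\mu}{n}=\frac{1}{\chi_2(T_0)}-\int_0^n\frac{K_{nn}(s,\bar n)}{\bar n}\,d\bar n .
\end{align}
Put $b=A_t/\mu$, which has a finite limit at $\mu=0$. For $v=(0,1)$ we have $\psi_v=\mu\hat\psi$ and $K_{nn}=\mu^2\cK[\hat\psi]$, where
\begin{align}\label{psihat}
 \cL\hat\psi=j\equiv b'\nabla\ln Z-\tfrac13D(b\vp').
\end{align}
Equation~(\ref{remainder}) then gives $X=\chi_2(T_0)+\frac12\chi_2^2\cK[\hat\psi]\mu^2$ to order $\mu^2$. To the same order $X=\chi_2(T)+\frac16\chi_4\mu^2$, with $T$ given by Eq.~(\ref{contour}). Comparing the two expressions, we obtain
\begin{align}\label{chi4}
 \chi_4=\frac{3(\partial_T\chi_2)^2}{\partial_Ts_0}+3\chi_2^2\,\cK[\hat\psi].
\end{align}
The inequality (\ref{main-chi}) needs only $K_{nn}\ge0$, so it holds on every stable branch.

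We can test Eq.~(\ref{chi4}) on the exact one-R-charge black brane \cite{DGR2}. Its scalar has $m^2=-4$, but Eq.~(\ref{identity}) still holds, and $\cK[\hat\psi]$ is to be read as $\int j\hat\psi$. The known pressure is $p=\pi^4T^4+\pi^2T^2\mu^2+\mu^4/2+\cdots$. Thus $\chi_4=12$, and the first term of Eq.~(\ref{chi4}) equals $4$. At $a_h=0$ we have $\chi_2=2$ and $j=2ge^{-2a}$, where $g=\partial_\vp\ln Z$ and $g^2=8/3$. Since $\cL e^{-2a}=4e^{-2a}$, the solution is $\hat\psi=\frac12ge^{-2a}$, and $\int j\hat\psi=2/3$. The second term equals $8$, as required.

The bound is close to the behavior of QCD. Consider $2+1$ flavors at $T=155\MeV$, using published central values without an error analysis. Ref.~\cite{Bollweg} gives $\chi_2/T^2=0.0878$, $0.1085$ and $0.1296$ at $150$, $155$ and $160\MeV$, so that $\partial_T\chi_2/T\simeq0.86$. Ref.~\cite{HotQCD} gives $\partial_Ts_0/T^2\simeq36$. Equation~(\ref{main-chi}) then requires $T^2\chi_4/\chi_2\gtrsim0.57$. The lattice value near the crossover is about $0.7$ \cite{Kurtosis}.

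For free gluons and $N_f$ massless flavors, with $\mu_q=\mu/3$,
\begin{align}
 p=\frac{(32+21N_f)\pi^2}{180}T^4+\frac{N_f}{2}T^2\mu_q^2+\frac{N_f}{4\pi^2}\mu_q^4 .
\end{align}
The ratio of the right side of Eq.~(\ref{main-chi}) to its left side is $30N_f/(32+21N_f)$. This equals $30/37$, $18/19$ and $30/29$ for $N_f=2$, $3$ and $4$. Hence no stable EMDS model can match the Stefan-Boltzmann forms of $p$, $\chi_2$ and $\chi_4$ together for four or more flavors.

\subsection{Speed of sound}

At fixed $s/n$ we may take $v=(s,n)$, which gives $(\varepsilon+p)c_s^2=v^TBv$. The sum rule becomes
\begin{align}\label{sound}
 (\varepsilon+p)c_s^2=Ts\Big(\frac13-\frac{\Gamma^2}{2}\Big)+\mu n-\frac{nE_h}{3}-\cK[\psi_v].
\end{align}
Dropping the three nonpositive terms proves Eq.~(\ref{main-cs}). That bound interpolates between $1/3$ and the causal limit $1$. Equation~(\ref{sound}) also shows that a stable state with $\mu>0$ can exceed $1/3$ only if $E_h<2\mu$.

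At $\mu=0$, \emph{every stable solution satisfies}
\begin{align}\label{adiabatic}
 c_s^2\le\frac13-\frac12\left|\frac{\nabla V}{V}\right|_h^2 .
\end{align}
The right-hand side is the adiabatic approximation of Gubser and Nellore \cite{GN}, which is thus an upper bound. This proves the conjecture of Ref.~\cite{CCN} for the stable solutions of the action (\ref{action}). For one sourced scalar the bound holds, with no stability assumption, as far as the hot solution can be continued smoothly in $T$. Since $c_s^2=d\ln T/d\ln s$, the ratio $s/T^3$ is nondecreasing in $T$.

As a check, for $m^2=-3$ the high-temperature result of Ref.~\cite{CCN} is $1/3-c_s^2\simeq\vp_h^2/9\pi$. This slightly exceeds the minimum $\vp_h^2/32$ allowed by Eq.~(\ref{adiabatic}).

\subsection{Chiral transition and QCD phase diagram}

In Ref.~\cite{Liu} the chiral condensate $\sigma$ and the entropy were found to become critical at the same point. A separate chiral critical point could arise from a zero mode, which changes the scalars at fixed $s$ and $n$. Stability restricts this possibility: \emph{at a limit of stable solutions with $T>0$, any zero mode $\psi_0$ satisfies $\int J\cdot\psi_0=0$ for both independent choices of $v$}.

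Indeed, on the stable solutions $\cK[\psi_v]\le v^THv$. The Cauchy-Schwarz inequality for $\cK$ then gives
\begin{align}\label{CS}
 \Big(\int J\cdot\zeta\Big)^2=\cK(\zeta,\psi_v)^2\le(v^THv)\,\cK[\zeta]
\end{align}
for every $\zeta\in\cH$. We take $\zeta=\psi_0$ and pass to the limit. The matrix $H$ stays bounded and $\cK[\psi_0]\to0$, which proves the claim.

A zero mode must therefore meet two conditions in addition to $\lambda=0$. At $m_q=0$, the symmetry $\chi\to-\chi$ supplies them for the chiral mode of the symmetric phase. Without a symmetry there are three conditions on two parameters, so we expect a solution only for tuned couplings. This counting is not a proof for a given model.

Suppose that there is no zero mode, and that the solutions near the critical point form a smooth surface. A tangent vector with $\delta s=\delta n=0$ would be a zero mode. Hence $(s,n)$ are coordinates on the surface, and $\sigma(s,n)$ is smooth. It follows that
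\begin{align}\label{locking}
 \Big(\frac{\partial\sigma}{\partial T}\Big)_\mu&=\frac{B_{nn}\partial_s\sigma-B_{sn}\partial_n\sigma}{\det B},\notag\\
 \Big(\frac{\partial s}{\partial T}\Big)_\mu&=\frac{B_{nn}}{\det B}.
\end{align}
The slope of the condensate can diverge only where $\det(H-K)=0$, which is where the equation of state is critical. If both numerators are nonzero there, the two slopes diverge with the same exponent. Moreover $\lambda$ stays positive, so no homogeneous scalar pulsation becomes soft at the CEP. This is the holographic counterpart of the observation that the sigma mode remains massive there \cite{Fujii,SS}.

Convexity also limits the extent of the first-order line. Let $T_1=0$, and normalize the vacuum pressure to zero. Let $\mu_c<\mu_1$ be the chemical potential at which the vacuum gives way to matter, so that $p\to0$ as $T\to0$ for $\mu<\mu_c$. Taking this limit in Eq.~(\ref{main-p}) gives
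\begin{align}\label{muc}
 \mu_c\le\inf_{T_0}\sqrt{\frac{2\varepsilon_0(T_0)}{\chi_2(T_0)}} .
\end{align}
Suppose that the first-order line joins the CEP to the point $T=0$, $\mu=\mu_c$, and that the denser phase has the larger entropy density along it. The Clausius-Clapeyron relation gives $d\mu/dT=-\Delta s/\Delta n<0$, so $\mu^E<\mu_c$. At $T_0=155\MeV$, the values $\varepsilon_0/T_0^4\simeq4.6$ \cite{HotQCD} and $\chi_2/T_0^2=0.1085$ \cite{Bollweg} yield
\begin{align}\label{muE}
 \mu^E<\mu_c\lesssim1.43\;\text{GeV}
\end{align}
for every such model that reproduces these two $2+1$ flavor data.

\subsection{Pure gauge sector}

Stability requires $c_s^2>0$. By Eq.~(\ref{adiabatic}), \emph{the horizon of a stable neutral brane cannot lie where $|\nabla V/V|^2\ge2/3$}. If such a region separates the hot and cold solutions, the equilibrium state has to jump across it. The threshold $2/3$ is familiar from the infrared asymptotics of confining potentials \cite{GKMN} and from the adiabatic approximation \cite{GN}. Here it is an exact condition at each point of field space.

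For $\beta=0$, the fitted potential of Ref.~\cite{Liu} is
\begin{align}
 V=-12\cosh(0.75\phi_c)+1.875\phi_c^2+0.02\phi_c^4 ,
\end{align}
where $\phi_c=\sqrt{8/3}\,\phi$. Its asymptotic slope satisfies $0.75^2<2/3$, so the infrared criterion does not apply. At $\phi_c=5$, however, $-V=195.89$ and $-\partial_{\phi_c}V=162.49$. Thus $\Gamma^2=0.688>2/3$, and the equilibrium horizon value can pass $\phi_c=5$ only by a jump. This accounts analytically for the first-order transition found numerically in Ref.~\cite{Liu}.

The same test shows what the crossover at $\beta=1$ requires. The flavor sector adds $e^{7\phi/3}[\frac12(\phi-3)\chi^2+\frac54\chi^4]$ to the potential. At $\phi_c=5$ we then have $-V\le195.9$ and
\begin{align}
 -\partial_{\phi_c}V=162.49-443.9\chi^2-2263\chi^4 .
\end{align}
For $|\chi|\le0.07$ this gives $\Gamma>0.818>\sqrt{2/3}$. A stable crossover can therefore pass through $\phi_c=5$ only if $|\chi_h|>0.07$. In this model the back-reaction of the chiral field is necessary for the crossover.

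\section{Conclusion and discussion}\label{sec-concl}

We have derived the sum rule (\ref{sumrule}) for the general EMDS system, which includes the two-flavor model of Ref.~\cite{Liu}. It implies that the equilibrium pressure is convex in $(T,\mu^2)$. This gives parameter-free bounds on the pressure, on $\chi_4$ and on the onset of matter at zero temperature. The sum rule also bounds the speed of sound at every temperature and density. It explains, in the absence of a zero mode, why the chiral and thermal critical points coincide, and it gives a local test for a first-order transition.

The results have limits. They do not prove that a CEP exists or fix its position. The critical point of $p_{\min}$ is not a bound on the true one, and Eq.~(\ref{muE}) depends on the stated shape of the first-order line. With several scalars we need either linear stability or the absence of bifurcations, and we have not verified these for the numerical solutions of Ref.~\cite{Liu}. The derivation does not cover charged scalars, higher-derivative or Dirac-Born-Infeld terms, mixed boundary conditions, or reconstructed potentials that depend on $T$ and $\mu$.

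Equation~(\ref{main-chi}) contains only quantities accessible at $\mu=0$, so it can be tested precisely on the lattice. A violation at any temperature would rule out an exact description by a stable model of the form (\ref{action}), however many neutral scalars are added. Where the inequality holds, the size of the gap measures the scalar response $\cK[\hat\psi]$, which gives a direct constraint for future fits.

\begin{thebibliography}{99}
\bibitem{Aoki} Y. Aoki, G. Endr\H{o}di, Z. Fodor, S. D. Katz, and K. K. Szab\'o, Nature \textbf{443}, 675 (2006).
\bibitem{GN} S. S. Gubser and A. Nellore, Phys. Rev. D \textbf{78}, 086007 (2008).
\bibitem{DGR1} O. DeWolfe, S. S. Gubser, and C. Rosen, Phys. Rev. D \textbf{83}, 086005 (2011).
\bibitem{DGR2} O. DeWolfe, S. S. Gubser, and C. Rosen, Phys. Rev. D \textbf{84}, 126014 (2011).
\bibitem{Hippert} M. Hippert \emph{et al.}, arXiv:2309.00579.
\bibitem{Liu} X.-Y. Liu, X.-C. Peng, Y.-L. Wu, and Z. Fang, arXiv:2312.01346.
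\bibitem{EMDf} \emph{Toward a holographic realization of the 2+1-flavor QCD phase structure}, arXiv:2511.11273.
\bibitem{Zhu} L. Zhu, X. Chen, K. Zhou, H. Zhang, M. Huang, and E. Wang, arXiv:2610.01104.
\bibitem{NN} \emph{Neural-network holographic QCD for $N_f=0$, $2$, and $2+1+1$ flavors: Equation of state and critical endpoint}, arXiv:2612.14906.
\bibitem{Shah1} H. Shah, M. Hippert, J. Noronha, C. Ratti, and V. Vovchenko, Phys. Rev. C \textbf{113}, L012201 (2026), arXiv:2410.16206.
\bibitem{Shah2} H. Shah, M. Hippert, J. Noronha, C. Ratti, and V. Vovchenko, arXiv:2601.08823.
\bibitem{CCN} A. Cherman, T. D. Cohen, and A. Nellore, Phys. Rev. D \textbf{80}, 066003 (2009).
\bibitem{HS} P. M. Hohler and M. A. Stephanov, Phys. Rev. D \textbf{80}, 066002 (2009).
\bibitem{Hoyos} C. Hoyos, N. Jokela, D. Rodr\'iguez Fern\'andez, and A. Vuorinen, Phys. Rev. D \textbf{94}, 106008 (2016).
\bibitem{Anabalon} A. Anabal\'on, T. Andrade, D. Astefanesei, and R. Mann, arXiv:1702.00017.
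\bibitem{BF} S. Barbosa and S. Fichet, arXiv:2612.36916.
\bibitem{KT} Y. Kusuki and Y. Tang, arXiv:2610.37449.
\bibitem{HSt} C. P. Herzog and A. Stergiou, arXiv:2610.33179.
\bibitem{BHS} O. Brodbeck, M. Heusler, and N. Straumann, arXiv:gr-qc/9506027.
\bibitem{HW} S. Hollands and R. M. Wald, Commun. Math. Phys. \textbf{321}, 629 (2013).
\bibitem{Buchel} A. Buchel and C. Pagnutti, arXiv:1010.5748.
\bibitem{Bollweg} D. Bollweg \emph{et al.} (HotQCD), arXiv:2107.10011, Table IV.
\bibitem{HotQCD} A. Bazavov \emph{et al.} (HotQCD), Phys. Rev. D \textbf{90}, 094503 (2014).
\bibitem{Kurtosis} A. Bazavov \emph{et al.} (HotQCD), Phys. Rev. D \textbf{101}, 074502 (2020).
\bibitem{Fujii} H. Fujii, Phys. Rev. D \textbf{67}, 094018 (2003).
\bibitem{SS} D. T. Son and M. A. Stephanov, Phys. Rev. D \textbf{70}, 056001 (2004).
\bibitem{GKMN} U. G\"ursoy, E. Kiritsis, L. Mazzanti, and F. Nitti, JHEP \textbf{05}, 033 (2009).
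\end{thebibliography}

\end{document}
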